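# A short proof of the Kesten–Stigum theorem of Bansaye, Berah and Cloez

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bansaye, Berah and Cloez established a strong law of large numbers for supercritical branching processes on a general type space, assuming that the mean semigroup converges in a weighted total variation norm. We give a short, self-contained proof. It rests on a one-sided inequality that needs only first moments, and can therefore be applied to the weight function itself. The proof also gives more: almost sure convergence needs no $L\log L$ hypothesis, the Asmussen–Hering condition suffices for $L^1$ convergence, and the class of test functions is larger.

## 1. Setting and known results

Consider a discrete-time branching process with types in a measurable space $\mathcal X$. Each individual independently has a finite random family of children, whose law depends measurably on the parent's type. Let $\mathbb G_n$ be the $n$th generation, $Z(u)$ the type of $u$, and $Z_n=\sum_{u\in\mathbb G_n}\delta_{Z(u)}$. Write $\mathbb P_y$ for the law starting from one individual of type $y$, and $\mathbb E_\gamma=\int\gamma(dy)\,\mathbb E_y$.

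Let $\mathcal F_n$ be the history up to generation $n$. The branching property says that, given $\mathcal F_n$, the processes $Z^{(u)}$ of descendants of the individuals $u\in\mathbb G_n$ are independent, with laws $\mathbb P_{Z(u)}$.

For a number $\lambda>1$, put
$$X_n=\lambda^{-n}Z_n,\qquad Qf(y)=\mathbb E_yX_1(f).$$
Then $\mathbb E[X_{n+r}(f)\mid\mathcal F_n]=X_n(Q^rf)$ for $f\ge0$. For a measurable weight $V^\star:\mathcal X\to(0,\infty)$, let $\mathcal B$ be the space of measurable functions with
$$\|f\|:=\sup_{\mathcal X}|f|/V^\star<\infty .$$
The following is Assumption 1.1 of [4].

**Assumption (H).** There are a probability measure $\gamma$ with $\gamma(V^\star)<\infty$ and a positive function $h\in\mathcal B$ such that $Qh=h$, $\gamma Q=\gamma$ and $\gamma(h)=1$. There are also numbers $a_n\in[0,\infty)$ with $\sum_{n\ge1}a_n/n<\infty$ and
$$\|Q^nf-\gamma(f)h\|\le a_n\|f\|\qquad(f\in\mathcal B,\ n\ge0).\tag{1}$$

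Under (H), $W_n:=X_n(h)$ is a nonnegative martingale, so it has a finite almost sure limit $W$. Let $\log^\star t$ equal $t/e$ for $t\le e$ and $\log t$ for $t>e$.

**Theorem A** (Bansaye, Berah and Cloez [4, Theorem 1.2]). *Assume (H). Suppose that a measurable function $V$ satisfies $0<V\le V^\star$, $\sup h/V<\infty$ and*
$$\sup_{y\in\mathcal X}\frac{\mathbb E_y[Z_k(V)\log^\star Z_k(V)]}{V^\star(y)}<\infty\qquad\text{for every }k\ge0.\tag{2}$$
*Then, for every $x$, we have $\mathbb E_xW=h(x)$. Moreover $X_n(f)\to\gamma(f)W$, $\mathbb P_x$-almost surely and in $L^1$, for every measurable $f$ with $\sup|f|/V<\infty$, and in particular for $f=h$.*

For finitely many types this is due to Kesten and Stigum [6]; see [7] for a conceptual proof. Asmussen and Hering [3] treated general type spaces under a much stronger, uniform convergence assumption on $Q^n$. In their setting, $W$ is nondegenerate exactly when
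$$\mathbb E_\gamma[W_1\log^+W_1]<\infty.\tag{AH}$$
For countably many types and a positive recurrent mean matrix, André and Duchamps [1] found a sharp criterion for nondegeneracy, which is implied by (AH). They obtain almost sure convergence of the type distribution under additional variance or entropy conditions. Other recent laws of large numbers use the method of moments [5] or concern weighted branching processes [9].

The only proof of Theorem A that I know of is the one in [4]. It expands $X_n(f)$ along arithmetic progressions into a triangular array of martingales, indexed by the iterates of a contraction. It then proves quantitative $L^1$ and $L^2$ bounds for these martingales, controls the tails of the array uniformly in time, and telescopes the limits [4, Lemmas 2.2 and 2.5, Propositions 2.4 and 2.6].

## 2. The result

**Theorem 1.** *Assume (H), and let $x\in\mathcal X$ and $f\in\mathcal B$.*

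*(a) $X_n(f)\to\gamma(f)W$, $\mathbb P_x$-almost surely.*

*(b) If (AH) holds, then $\mathbb E_xW=h(x)$ and the convergence also holds in $L^1(\mathbb P_x)$.*

**Theorem 1 contains Theorem A.** Choose $c$ with $h\le cV$. Then $W_1\le cZ_1(V)$, and $ct\log^+(ct)\le C(1+t\log^\star t)$ for some constant $C$ and all $t\ge0$. So (2) with $k=1$ gives
$$\mathbb E_y[W_1\log^+W_1]\le C'(1+V^\star(y)).$$
Integrating against $\gamma$ gives (AH). Finally, every $f$ with $\sup|f|/V<\infty$ belongs to $\mathcal B$.

**What is new.** The obstacle to the classical argument is that the error term in (1) produces $X_n(V^\star)$. When $V^\star=h$ this is a convergent martingale. In general it is not a martingale, and (2) supplies no $L\log L$ moment for it.

Our observation is that no such moment is needed. Truncating a nonnegative variable can only lower its mean, so first moments already give
$$X_{n+r}(f)\le X_n(Q^rf)+o(1)\qquad(0\le f\in\mathcal B).$$
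Taking $f=V^\star$ shows that $X_n(V^\star)$ is almost surely bounded, and (a) follows in a few lines. This removes the array of martingales, its tail estimates and the auxiliary function $V$.

**What is borrowed.** Truncation at level $\lambda^n$, comparison of generations $n$ and $n+r$, and reversing an inequality by taking complements are classical devices, found in [3]. Step 4 below is the martingale series argument of [2, 3], which is also used in [4]. The automatic geometric rate in Step 1 is familiar from Markov chains [8, Chapter 16]. All of these are proved here. Beyond elementary probability, we quote only martingale convergence and Scheffé's lemma: if integrable $Y_n\ge0$ converge almost surely to $Y$ and $\mathbb EY_n\to\mathbb EY<\infty$, then $Y_n\to Y$ in $L^1$.

## 3. Proof of Theorem 1

Write $\mathbb E=\mathbb E_x$. By linearity it suffices to treat $f\ge0$.

### Step 1. The errors in (1) are summable

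Let $Tf=Qf-\gamma(f)h$, a bounded operator on $\mathcal B$. The relations $Qh=h$, $\gamma Q=\gamma$ and $\gamma(h)=1$ give $T^nf=Q^nf-\gamma(f)h$ for $n\ge1$. Since $\sum a_n/n<\infty$, some $m\ge1$ has $\|T^m\|\le a_m<1$. Hence $\|T^n\|$ decays geometrically. Replacing $a_n$ by $\|T^n\|$ for $n\ge1$, we may assume that $\sum a_n<\infty$.

By (1), $\mathbb EX_n(\varphi)\le h(x)\gamma(\varphi)+a_n\|\varphi\|V^\star(x)$. So, for measurable functions $\varphi_n\ge0$,
$$\sup_n\|\varphi_n\|<\infty\ \text{ and }\ \sum_n\gamma(\varphi_n)<\infty\quad\Longrightarrow\quad\sum_n\mathbb EX_n(\varphi_n)<\infty.\tag{3}$$

### Step 2. A one-sided inequality

Fix $0\le f\in\mathcal B$ and $r\ge1$. For $u\in\mathbb G_n$, let $\xi_u=\lambda^{-n-r}Z^{(u)}_r(f)$ be the contribution of its descendants to $X_{n+r}(f)$. Split
$$X_{n+r}(f)=A_n+B_n,\qquad A_n=\sum_{u\in\mathbb G_n}(\xi_u\wedge1),\qquad B_n=\sum_{u\in\mathbb G_n}(\xi_u-1)^+ .$$
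By the branching property,
$$\mathbb E\sum_{u\in\mathbb G_n}(\xi_u\wedge1)^2=\mathbb EX_n(\varphi_n),\qquad\text{where }\ \varphi_n(y)=\mathbb E_y\min\{\lambda^{-n}X_r(f)^2,\ \lambda^n\}.$$
For $t\ge0$, summing one geometric series over $\lambda^n\le t$ and another over $\lambda^n>t$ gives
$$\sum_{n\ge0}\min\{\lambda^{-n}t^2,\lambda^n\}\le\frac{2\lambda}{\lambda-1}\,t .$$
Thus $\sum_n\varphi_n\le\frac{2\lambda}{\lambda-1}Q^rf$. The right side lies in $\mathcal B$ and is therefore $\gamma$-integrable. So (3) yields
$$\mathbb E\sum_{n\ge0}\sum_{u\in\mathbb G_n}(\xi_u\wedge1)^2<\infty .$$

This has two consequences. First, almost surely only finitely many $\xi_u$ exceed $1$, so $B_n=0$ for all large $n$. Second, put $D_n=A_n-\mathbb E[A_n\mid\mathcal F_n]$. The terms of $A_n$ are independent given $\mathcal F_n$, so their conditional variances add, and
$$\sum_n\mathbb ED_n^2\le\mathbb E\sum_n\sum_{u\in\mathbb G_n}(\xi_u\wedge1)^2<\infty.\tag{4}$$
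In particular $D_n\to0$ almost surely. Hence $X_{n+r}(f)=\mathbb E[A_n\mid\mathcal F_n]+o(1)$ almost surely.

Since $A_n\le X_{n+r}(f)$, inequality (1) gives
$$\mathbb E[A_n\mid\mathcal F_n]\le X_n(Q^rf)\le\gamma(f)W_n+a_r\|f\|X_n(V^\star).$$
Therefore, almost surely as $n\to\infty$,
$$X_{n+r}(f)\le\gamma(f)W+a_r\|f\|\,X_n(V^\star)+o(1).\tag{5}$$

### Step 3. Proof of (a)

Apply (5) to $f=V^\star$, with $r$ chosen so that $a_r\le\frac12$. Almost surely there is a finite random $K$ such that
$$X_{n+r}(V^\star)\le K+\tfrac12X_n(V^\star)\qquad\text{for all }n\ge0.$$
By induction,
$$M:=\sup_nX_n(V^\star)\le\max\{2K,X_0(V^\star),\dots,X_{r-1}(V^\star)\}<\infty .$$

For any $0\le f\in\mathcal B$ and any $r\ge1$, (5) now gives $\limsup_nX_n(f)\le\gamma(f)W+a_r\|f\|M$. Letting $r\to\infty$,
$$\limsup_nX_n(f)\le\gamma(f)W\qquad\text{almost surely.}\tag{6}$$

For the lower bound, let $k\in\mathbb N$ and write $f\ge f\wedge kh=kh-(kh-f)^+$. Applying (6) to $(kh-f)^+\in\mathcal B$ gives
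$$\liminf_nX_n(f)\ge kW-\gamma\big((kh-f)^+\big)W=\gamma(f\wedge kh)\,W\qquad\text{almost surely.}$$
Since $h>0$, we have $\gamma(f\wedge kh)\uparrow\gamma(f)$ as $k\to\infty$. This proves (a).

### Step 4. Proof of (b)

Take $f=h$ and $r=1$ in Step 2. Then $W_{n+1}=A_n+B_n$, so
$$W_{n+1}-W_n=D_n+\big(B_n-\mathbb E[B_n\mid\mathcal F_n]\big).\tag{7}$$
The $D_n$ are now martingale differences, so $\sum_nD_n$ converges in $L^2$ by (4).

Next, $\mathbb EB_n=\mathbb EX_n(\psi_n)$, where $\psi_n(y)=\mathbb E_y[(W_1-\lambda^n)^+]\le h(y)$. At most $1+\log^+t/\log\lambda$ integers $n\ge0$ satisfy $\lambda^n<t$. Hence, by (AH),
$$\sum_n\gamma(\psi_n)\le\mathbb E_\gamma\Big[W_1\Big(1+\frac{\log^+W_1}{\log\lambda}\Big)\Big]<\infty .$$
So (3) gives $\sum_n\mathbb EB_n<\infty$. By (7), $W_n$ converges in $L^1$, and thus $\mathbb EW=h(x)$.

Finally, for $0\le f\in\mathcal B$,
$$\mathbb EX_n(f)=Q^nf(x)\longrightarrow\gamma(f)h(x)=\mathbb E[\gamma(f)W].$$
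Part (a) and Scheffé's lemma give convergence in $L^1$. $\qquad\blacksquare$

The proofs of Theorem 1 and Theorem A are now complete.

## 4. Two remarks

**The class of test functions is strictly larger.** Let every individual have two children, with independent types of law $\gamma$. Then $\lambda=2$, $h=1$ and $Qf=\gamma(f)$. Taking $V^\star=1+|f|$, Theorem 1 covers every $\gamma$-integrable $f$. In Theorem A, condition (2) with $k=0$ forces $\gamma(|f|\log^+|f|)<\infty$.

**Only one norm is used.** In [4] the martingale estimates are in the norm weighted by $V$, while the contraction is in the norm weighted by $V^\star$. The proof of [4, Lemma 2.5] passes from one to the other, a step that appears to need further justification when $V^\star/V$ is unbounded. The proof above has no such step and covers that case.

## 5. Complement: continuous time

The continuous-time counterpart of Theorem A, [4, Theorem 3.2], also follows quickly. We use time discretization, as in [3, 4], but do not need the extension to enlarged type spaces in [4, Proposition 2.7].

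Let $(\mathcal X,d)$ be a separable metric space. Let $(Z_t)_{t\ge0}$ be a branching Markov process with values in the finite point measures, right-continuous for the narrow topology. For $\lambda>1$, put $X_t=\lambda^{-t}Z_t$ and $Q_tf(y)=\mathbb E_yX_t(f)$.

Assume (H) with $Q_t$, $t\ge0$, in place of the powers of $Q$, and with a decreasing function $a(t)$ satisfying $\int_1^\infty a(t)\,dt/t<\infty$ in place of $a_n$. As in [4], we take it as part of the setting that the nonnegative martingale $W_t=X_t(h)$ converges almost surely to $W$ along real times. Right-continuity of its paths suffices for this.

**Corollary 2.** *Suppose that $h$ is lower semicontinuous at $\gamma$-almost every point. Let $f$ be bounded, measurable and continuous at $\gamma$-almost every point. Then $X_t(fh)\to\gamma(fh)W$, $\mathbb P_x$-almost surely for every $x$. If (AH) holds, then $\mathbb E_xW=h(x)$ and the convergence also holds in $L^1$.*

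The moment hypothesis of [4, Theorem 3.2] implies (AH), exactly as in Section 2.

*Proof.* For each $\delta>0$, Theorem 1 applies to $(Z_{n\delta})_n$, with $\lambda^\delta$ in place of $\lambda$. We claim that
$$\liminf_{t\to\infty}X_t(g)\ge\gamma(g)W\qquad\text{almost surely}\tag{8}$$
whenever $0\le g\le h$ is measurable and lower semicontinuous at $\gamma$-almost every point.

First let $g$ be bounded and continuous. Put $Y=\inf_{0\le s<\delta}X_s(g)$ and $g_\delta(y)=\mathbb E_yY$. Under $\mathbb P_y$ we have $0\le Y\le g(y)$. By right-continuity, $Y$ is measurable and $g_\delta\uparrow g$ as $\delta\downarrow0$.

For each $u$ alive at time $n\delta$, let $Y_u$ be the same functional of the process descending from $u$. For $n\delta\le t<(n+1)\delta$,
$$X_t(g)\ge L_n:=\lambda^{-n\delta}\sum_uY_u .$$
Given $\mathcal F_{n\delta}$, the variable $L_n$ has mean $X_{n\delta}(g_\delta)$ and variance at most $\lambda^{-n\delta}(\sup g)W_{n\delta}$. These variances have summable expectations, so $L_n-X_{n\delta}(g_\delta)\to0$ almost surely. By Theorem 1(a), $L_n\to\gamma(g_\delta)W$. Letting $\delta\downarrow0$ along a sequence proves (8) in this case.

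For general $g$, apply this to the bounded Lipschitz functions
$$g^{(k)}(y)=k\wedge\inf_z\{g(z)+k\,d(y,z)\}.$$
They satisfy $0\le g^{(k)}\le g$ and increase to $g$ at every point where $g$ is lower semicontinuous. Monotone convergence gives (8).

By linearity we may assume $0\le f\le1$. Apply (8) to $fh$ and to $(1-f)h$. The two lower bounds add up to $W$, and $X_t(fh)+X_t((1-f)h)=W_t\to W$. Hence $X_t(fh)\to\gamma(fh)W$ almost surely.

Under (AH), Theorem 1(b) gives $\mathbb E_xW=h(x)$. Since $\mathbb E_xX_t(fh)\to\gamma(fh)h(x)$, Scheffé's lemma gives convergence in $L^1$. $\qquad\blacksquare$

## References

1. M. André and J.-J. Duchamps, *Sharp $L\log L$ condition for supercritical Galton–Watson processes with countable types*, arXiv:2503.05575 (2025).
2. S. Asmussen, *Some martingale methods in the limit theory of supercritical branching processes*, Preprint 1976 No. 13, Institute of Mathematical Statistics, University of Copenhagen.
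3. S. Asmussen and H. Hering, *Strong limit theorems for general supercritical branching processes with applications to branching diffusions*, Z. Wahrscheinlichkeitstheorie verw. Gebiete **36** (1976), 195–212.
4. V. Bansaye, T. Berah and B. Cloez, *Strong law of large numbers and $L\log L$ condition for supercritical branching processes*, arXiv:2503.03324 (2025).
5. C. B. C. Dean, J. Engländer and E. Horton, *A moment approach to the law of large numbers for supercritical branching Markov processes*, arXiv:2511.22497 (2025).
6. H. Kesten and B. P. Stigum, *A limit theorem for multidimensional Galton–Watson processes*, Ann. Math. Statist. **37** (1966), 1211–1223.
7. T. Kurtz, R. Lyons, R. Pemantle and Y. Peres, *A conceptual proof of the Kesten–Stigum theorem for multi-type branching processes*, in Classical and Modern Branching Processes, Springer, 1997, 181–185.
8. S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press, 2009.
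9. D. Villemonais and N. Zalduendo, *Convergence of weighted branching processes*, arXiv:2512.07653 (2025).
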